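\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
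\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Acyclic non-integer quivers]{Unfoldings and Categorifications of\\ Acyclic Non-Integer Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an acyclic quiver with real weights has a weighted unfolding if and only if its $c$-vectors are sign-coherent, and that this happens exactly when every weight below $2$ has the form $2\cos(\pi/m)$. The $c$-vectors are then roots of the associated Coxeter group. This proves a conjecture of Akagi and Yurikusa for all mutation-acyclic quivers and for all quivers of rank $3$. We also categorify the mutations of every acyclic Coxeter quiver, of finite or infinite type.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The combinatorics of a cluster algebra is governed by its exchange matrices and by its $c$- and $g$-vectors~\cite{FZ4}. For an acyclic integer quiver these have a representation-theoretic meaning. Seeds correspond to cluster-tilting objects of the cluster category~\cite{BMRRT,BMR,CK}, and $c$-vectors are roots which come from exceptional sequences~\cite{ST}. In particular, $c$-vectors are sign-coherent, as they are for all skew-symmetrizable integer matrices~\cite{DWZ,GHKK}.

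Matrices with real entries can be mutated by the same rule, but sign-coherence may then fail. Duffield and Tumarkin recovered the classical picture in types $H_4$, $H_3$ and $I_2(2n+1)$ in~\cite{DT1}, and in type $I_2(2n)$ in~\cite{DT2}, by means of \emph{weighted unfoldings} to Dynkin quivers. Heng~\cite{Heng} defined representations of arbitrary Coxeter quivers in fusion categories. Qiu and Zhang~\cite{QZ} studied cluster-tilting objects stable under a fusion action, and used them to realise the exchange graphs of finite Coxeter type.

Akagi and Chen~\cite{AC1} asked which real matrices have sign-coherent $c$-vectors. In rank $2$ they found the answer to be the condition
\begin{equation}\tag{DB2}
|b_{ij}b_{ji}|\in\{4\cos^2(\pi/m): m\in\Z,\ m\ge2\}\cup[4,\infty)\quad\text{for all } i,j.
\end{equation}
They also proved sign-coherence for rescalings of integer matrices, for finite Coxeter types, and for mutation classes of rank $3$ with no acyclic member~\cite{AC1,AC2}. Akagi and Yurikusa~\cite[Section 3.2]{AY}, who named the condition, conjectured that if (DB2) holds throughout the mutation class of a quiver, then $c$- and $g$-vectors are sign-coherent for every initial seed. They proved this when all weights in the class are below $2$, which forces finite type.

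In this paper we settle the acyclic case, with no restriction on the rank or the type. We allow unfoldings to be infinite, provided that they are locally finite (see Section~\ref{s:unf}).

\begin{thm}\label{t:main}
For an acyclic sign-skew-symmetric real matrix $B$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $B$ satisfies {\rm(DB2)};
\item $B$ has a weighted unfolding;
\item the $c$-vectors of $B$ are sign-coherent;
\item every matrix mutation-equivalent to $B$ is sign-skew-symmetric, satisfies {\rm(DB2)}, and has sign-coherent $c$-vectors.
\end{enumerate}
If these hold, then every $c$-vector of $B$ is a root of the reflection group of $B$.
\end{thm}

Condition (a) is automatic for integer matrices. In that case we recover the unfolding theorem of Huang and Li~\cite{HL} and the resulting sign-coherence~\cite{AL}. We also determine when the unfolding can be chosen finite, as it is in~\cite{DT1}.

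\begin{thm}\label{t:finite}
An acyclic skew-symmetric real matrix $B$ has a finite weighted unfolding if and only if each $|b_{ij}|$ is the largest eigenvalue of a symmetric matrix of non-negative integers.
\end{thm}

\begin{cor}\label{c:AY}
The conjecture of Akagi and Yurikusa holds for all mutation-acyclic quivers and for all quivers of rank $3$.
\end{cor}

Finally, we extend the categorification of mutations in~\cite{DT1,QZ} to infinite type. Suppose that $B$ is acyclic and skew-symmetric, and that its weights are sums of products of numbers $2\cos(\pi/m)$. This covers every acyclic orientation of every Coxeter diagram. Then $B$ has a finite unfolding $\wh Q$ such that a fusion category acts on $\modd\CC\wh Q$. We call an object of the cluster category of $\wh Q$ \emph{stable} if its additive closure is preserved by the action.

\begin{thm}[Theorems~\ref{t:complements} and~\ref{t:connected}, Corollary~\ref{c:cat}]\label{t:cat}
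Let $B$ be such a matrix, of size $n$.
\begin{enumerate}[label=(\alph*)]
\item Every basic stable rigid object is a sum of free orbits, and extends to a stable cluster-tilting object. The latter has exactly $n$ orbits.
\item A basic stable rigid object with $n-1$ orbits has exactly two stable completions. Their folded quivers differ by one mutation.
\item Any two stable cluster-tilting objects are connected by such exchanges. They correspond bijectively to the clusters of $g$-vectors of $B$.
\end{enumerate}
\end{thm}

Acyclicity cannot be dropped from Theorem~\ref{t:main}: the oriented triangle with weights $1,1,\sqrt2$ satisfies (a) but not (c), see~\cite{AY}. We do not settle the conjecture of Akagi and Yurikusa for classes of rank at least $4$ with no acyclic member.

The unfolded quivers we use are those of~\cite{Heng}, up to minor changes, and root systems over the corresponding rings appear in~\cite{Dyer}. The difficulty is to show that the unfolding survives all mutations. For foldings by finite groups this goes back to Demonet~\cite{Dem}. In our setting it follows from a numerical statement about exceptional sequences, Lemma~\ref{l:key}.

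\medskip
Sections~\ref{s:mut} and~\ref{s:unf} contain the definitions and show that (DB2) is necessary. In Section~\ref{s:rings} we lift a real matrix to a ring built from Chebyshev polynomials, and in Section~\ref{s:exc} we show that the lift can be mutated indefinitely. Theorems~\ref{t:main} and~\ref{t:finite} and Corollary~\ref{c:AY} are deduced in Section~\ref{s:cg}. Section~\ref{s:cat} treats cluster categories.

\section{Exchange matrices, quivers and their mutations}\label{s:mut}

A real $n\times n$ matrix $B=(b_{ij})$ is \emph{sign-skew-symmetric} if $\sgn b_{ij}=-\sgn b_{ji}$ for all $i,j$. Its quiver has an arrow $i\to j$ whenever $b_{ij}>0$, and $B$ is \emph{acyclic} if this quiver has no oriented cycle. Write $[x]_+=\max(x,0)$. The \emph{mutation} at $k$ of a matrix with $n$ columns is given by
\begin{equation}\label{e:mut}
b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
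b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}

Place the matrix $\binom{B}{I}$ at a vertex $t_0$ of the $n$-regular tree and mutate along the edges. This attaches a \emph{seed} $\binom{B_t}{C_t}$ to each vertex $t$. The columns $c_j$ of the matrices $C_t$ are the \emph{$c$-vectors} of $B$. A vector is \emph{sign-coherent} if its entries are all non-negative or all non-positive. If $c_k$ is sign-coherent of sign $\varepsilon$, then mutation at $k$ gives
\begin{equation}\label{e:cmut}
c'_k=-c_k,\qquad c'_j=c_j+[\varepsilon b_{kj}]_+c_k\quad(j\ne k).
\end{equation}

If $B$ is skew-symmetric and its $c$-vectors are sign-coherent, then its \emph{$g$-vectors} are the columns of $G_t=(C_t^T)^{-1}$, see~\cite{NZ,AC1}. Sign-coherence of $g$-vectors refers to the rows of $G_t$, that is, to the columns of $C_t^{-1}$. We will use the following.

\begin{prop}[\cite{DWZ,NZ}]\label{p:integer}
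If $B$ is a skew-symmetric integer matrix, then the columns of $C_t$ and of $C_t^{-1}$ are sign-coherent, and $B_t=C_t^TBC_t$.
\end{prop}

\begin{defn}
The \emph{reflection group} of $B$ is generated by the linear maps $s_i$ of $\RR^n$ with $s_ie_i=-e_i$ and $s_ie_j=e_j+|b_{ij}|e_i$ for $j\neq i$. The images of the $e_i$ under this group are the \emph{roots}.
\end{defn}

Under (DB2) this group is a Coxeter group~\cite{Vin}. We normalise the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{k+1}=xU_k-U_{k-1}$. Thus $U_k(2\cos\phi)=\sin((k+1)\phi)/\sin\phi$.

\begin{lem}[cf.~\cite{AC1}]\label{l:rank2}
If $B$ is sign-skew-symmetric and its $c$-vectors are sign-coherent, then $B$ satisfies {\rm(DB2)}.
\end{lem}
\begin{proof}
Suppose that $b_{ij}>0$ and $\lambda=\sqrt{|b_{ij}b_{ji}|}=2\cos\phi$ with $0<\phi<\pi/2$. Put $e=\sqrt{|b_{ji}|/b_{ij}}\,e_j$, and mutate at $i,j,i,\dots$ in turn. By~\eqref{e:cmut}, the $c$-vector to be mutated after $k$ steps is a positive multiple of $U_k(\lambda)e_i+U_{k-1}(\lambda)e$, provided that the earlier ones were positive. Take the least $k$ with $(k+1)\phi\ge\pi$. Then $U_{k-1}(\lambda)>0\ge U_k(\lambda)$. Sign-coherence forces $U_k(\lambda)=0$, so $\phi=\pi/(k+1)$.
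\end{proof}

\section{Folding and unfolding}\label{s:unf}

Let $\wh B$ be a skew-symmetric integer matrix with finitely many non-zero entries in each row. Suppose that it is indexed by a disjoint union of non-empty \emph{blocks} $\Omega_1,\dots,\Omega_n$. If $\wh B$ vanishes on $\Omega_k\times\Omega_k$, then the mutations at the elements of $\Omega_k$ commute. Their product, the \emph{composite mutation} at $k$, is given by~\eqref{e:mut} with entries replaced by blocks.

\begin{defn}[cf.~\cite{DT1}]
The matrix $\wh B$ is a \emph{weighted unfolding} of $B$, with weights $w_x>0$, if
\begin{enumerate}[label=(\arabic*)]
\item $\sum_{x\in\Omega_i}w_x\wh b_{xy}=b_{ij}w_y$ for all $i$, $j$ and $y\in\Omega_j$;
\item $\wh B$ is non-negative on $\Omega_i\times\Omega_j$ whenever $b_{ij}\ge0$;
\end{enumerate}
and if (1) and (2) remain true after any sequence of mutations of $B$ and the corresponding composite mutations of $\wh B$.
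\end{defn}

For finite $\wh B$ this is the definition of~\cite{DT1}, with the rescaling absorbed into the weights.

\begin{lem}\label{l:nec}
If a sign-skew-symmetric matrix $B$ has a weighted unfolding, then it satisfies {\rm(DB2)}. If the unfolding is finite, then each $\sqrt{|b_{ij}b_{ji}|}$ is the largest eigenvalue of a symmetric matrix of non-negative integers.
\end{lem}
\begin{proof}
Let $b_{ij}>0$ and $\lambda=\sqrt{|b_{ij}b_{ji}|}$. The $\Omega_i\times\Omega_j$ block of $\wh B$ defines a locally finite bipartite graph. Multiply the weights on $\Omega_j$ by $\sqrt{b_{ij}/|b_{ji}|}$. By (1), the result is a positive eigenfunction of this graph with eigenvalue $\lambda$. Hence every finite subgraph has largest eigenvalue at most $\lambda$, and every finite component has largest eigenvalue exactly $\lambda$. This gives the second claim.

If $\lambda<2$, the graph cannot contain arbitrarily long paths, so its components are finite. They are therefore simply-laced Dynkin diagrams, and $\lambda=2\cos(\pi/m)$ where $m$ is the Coxeter number.
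\end{proof}

\section{Chebyshev polynomials and based rings}\label{s:rings}

\subsection{Definitions and examples}

\begin{defn}
A \emph{based ring} is a commutative ring $R$ with a $\Z$-basis $\Lambda\ni1$ and a ring involution $r\mapsto\bar r$ permuting $\Lambda$, such that the structure constants are non-negative and $\tr(\bar ab)=\delta_{ab}$ for $a,b\in\Lambda$. Here $\tr(r)$ is the coefficient of $1$ in $r$. A \emph{weight} is a ring homomorphism $\sigma\colon R\to\RR$ which is positive on $\Lambda$.
\end{defn}

Let $R_+$ be the semiring spanned by $\Lambda$. An element of $R$ is \emph{pure} if it lies in $\pm R_+$, and a vector is \emph{pure} if it lies in $\pm R_+^n$. For pure $r$, we let $[r]_+$ be $r$ if $r\in R_+$ and $0$ otherwise.

If $\Lambda$ is finite, $R$ is a \emph{fusion ring}. It then has the Frobenius--Perron weight $d$. This satisfies $d(a)\ge1$ for $a\in\Lambda$, and the element $z=\sum_{a}d(a)a$ of $R\otimes\RR$ satisfies $rz=d(r)z$ for all $r$, see~\cite[Section 3.3]{EGNO}.

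\begin{exam}
For $m\ge3$, the ring $V_m=\Z[x]/(U_{m-1})$ with basis $U_0,\dots,U_{m-2}$ and trivial involution is a fusion ring. It is the Grothendieck ring of the Temperley--Lieb--Jones category $\mathrm{TLJ}_m$ (see~\cite{Heng}), and $d(x)=2\cos(\pi/m)$.

The ring $V_\infty=\Z[x]$ with basis $U_0,U_1,\dots$ is the representation ring of $SL_2$. For each real $\lambda\ge2$ it has the weight $x\mapsto\lambda$, since $U_k(\lambda)\ge k+1$.

Group rings of abelian groups, and tensor products of based rings, are based rings.
\end{exam}

\subsection{Exchange matrices over a based ring}

Write $C^*=\ol C{}^{\,T}$. An \emph{exchange matrix over $R$} is an $n\times n$ matrix $\beta$ with pure entries and $\beta^*=-\beta$. Its diagonal is then zero. Its quiver has an arrow $i\to j$ whenever $\beta_{ij}\in R_+\setminus\{0\}$. A seed $\binom{\beta}{C}$ over $R$ is \emph{pure} if $\beta$ is an exchange matrix and the columns of $C$ are pure.

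A pure seed can be mutated by~\eqref{e:mut}, and then~\eqref{e:cmut} holds. The relation $\beta^*=-\beta$ and the invertibility of $C$ are preserved. However, the new seed need not be pure.

Fix a weight $\sigma$. A \emph{weighted representation} of $R$ is a ring homomorphism $\rho$ to the integer matrices with finitely many non-zero entries in each row and column, together with a positive vector $w$, such that
\[
\rho(\bar r)=\rho(r)^T,\qquad w^T\rho(r)=\sigma(r)w^T,\qquad \rho(a)\ge0\quad(r\in R,\ a\in\Lambda).
\]
The \emph{regular representation} $\rho(r)_{ab}=\tr(\bar arb)$, with $w_a=\sigma(a)$, is an injective example. We apply $\sigma$ and $\rho$ to matrices entry by entry.

\begin{lem}\label{l:fold}
The map $\sigma$ takes a mutation of a pure seed to a mutation, and $\rho$ takes it to a composite mutation. If all iterated mutations of $\beta$ have pure entries, then $\rho(\beta)$ is a weighted unfolding of $\sigma(\beta)$.
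\end{lem}
\begin{proof}
Both maps are ring homomorphisms which commute with $[\,\cdot\,]_+$ on pure elements, and $\rho(\beta_{kk})=0$. This gives the first claim. For any exchange matrix $\beta$ over $R$, the pair $(\sigma(\beta),\rho(\beta))$ satisfies (1) and (2), with the weights $w$ on every block. This gives the second.
\end{proof}

\subsection{Lifting a real matrix}\label{s:lift}

Let $B$ be sign-skew-symmetric and satisfy (DB2). For an arrow $e\colon i\to j$, put $\lambda_e=\sqrt{|b_{ij}b_{ji}|}$. Define $m_e$ by $\lambda_e=2\cos(\pi/m_e)$ if $\lambda_e<2$, and put $m_e=\infty$ otherwise. Let
\[
R_B=\bigotimes_e\bigl(V_{m_e}\otimes\Z[q_e^{\pm1}]\bigr),\qquad \bar q_e=q_e^{-1},
\]
and let $x_e$ be the generator of the factor $V_{m_e}$. Define an exchange matrix $\beta$ and a weight $\sigma$ by
\[
\beta_{ij}=x_eq_e,\qquad\beta_{ji}=-x_eq_e^{-1},\qquad\sigma(x_e)=\lambda_e,\qquad\sigma(q_e)=\sqrt{b_{ij}/|b_{ji}|},
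\]
all other entries of $\beta$ being zero. Then $\sigma(\beta)=B$.

For $N\geq3$, let $\pi_N\colon R_B\to R_N$ be the quotient obtained by imposing $q_e^N=1$ and replacing each factor $V_\infty$ by $V_N$. The ring $R_N$ is a fusion ring. Any finite set of basis elements of $R_B$ is mapped injectively into the basis of $R_N$ once $N$ is large. Hence, given finitely many elements $r$ of $R_B$, for all large $N$ we have
\begin{equation}\label{e:approx}
r\in\pm(R_B)_+\iff\pi_N(r)\in\pm(R_N)_+,\quad\text{with matching signs}.
\end{equation}
In particular, $r=0$ if and only if $\pi_N(r)=0$.

\section{Exceptional sequences of unfolded quivers}\label{s:exc}

Let $\beta$ be an acyclic exchange matrix over a based ring $R$. For $u,v\in R^n$, put
\[
E(u,v)=u^*(I-[\beta]_+)v,\qquad (u,v)=E(u,v)+\ol{E(v,u)}.
\]
Then
\begin{equation}\label{e:omega}
u^*\beta v=\ol{E(v,u)}-E(u,v).
\end{equation}
If $(c,c)=2$, the $R$-linear map $s_c(v)=v-(c,v)c$ preserves the form $(\ ,\ )$. Let $W$ be the group generated by the $s_i=s_{e_i}$, and call the vectors $we_i$ with $w\in W$ the \emph{$R$-roots}. If $c$ is an $R$-root, then $s_c\in W$. A weight $\sigma$ maps $R$-roots onto the roots of $\sigma(\beta)$.

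\subsection{The key lemma}
In this subsection $R$ is a fusion ring and $\rho$ is its regular representation. Let $\Gamma$ be the finite acyclic quiver with exchange matrix $\rho(\beta)$. The basis $\{ae_i\}$ identifies the Grothendieck group of $\modd\CC\Gamma$ with $R^n$, and the Euler form $\dim\Hom-\dim\Ext^1$ becomes
\[
\langle u,v\rangle=\tr E(u,v).
\]
The \emph{height} $h(v)=\sum_id(v_i)$ is positive on non-zero modules and satisfies $h(av)=d(a)h(v)$.

Recall that an \emph{exceptional sequence} is a sequence of indecomposable modules without self-extensions such that $\Hom(N,M)=0=\Ext^1(N,M)$ whenever $M$ precedes $N$. We need two known results.

\begin{prop}[{\cite[Theorem 1.1]{ST}}]\label{p:ST}
The $c$-vectors of any seed of $\rho(\beta)$ are, up to sign, the dimension vectors of the terms of an exceptional sequence. There is no non-zero map between distinct terms whose $c$-vectors have the same sign.
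\end{prop}

\begin{prop}[{\cite[Lemma 4.1]{HR}}]\label{p:HR}
If $M$ and $N$ are indecomposable and $\Ext^1(N,M)=0$, then every non-zero map $M\to N$ is injective or surjective.
\end{prop}

Proposition~\ref{p:HR} applies to any non-zero map between distinct terms of an exceptional sequence. Since $\CC\Gamma$ is hereditary, for every module $Z$ an injection $M\to N$ induces a surjection $\Ext^1(N,Z)\to\Ext^1(M,Z)$, and a surjection $M\to N$ induces a surjection $\Ext^1(Z,M)\to\Ext^1(Z,N)$. In particular, for two terms $M$ and $N$, at most one of $\Hom(M,N)$ and $\Ext^1(M,N)$ is non-zero.

\begin{lem}\label{l:key}
Let $v_1,\dots,v_n\in R_+^n$. Suppose that the vectors $av_i$, for $a\in\Lambda$ and $1\le i\le n$, are the dimension vectors of the terms $M_{i,a}$ of an exceptional sequence, taken in some order. Put $E_{ij}=E(v_i,v_j)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $E_{ii}=1$;
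\item every $E_{ij}$ is pure;
\item the directed graph with an arrow $i\to j$ whenever $i\neq j$ and $E_{ij}\ne0$ has no oriented cycle.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\langle M_{i,a},M_{j,b}\rangle=\tr(\bar aE_{ij}b)=\rho(E_{ij})_{ab}$.

(a) The matrix $\rho(E_{ii})$ is unitriangular for a suitable ordering of $\Lambda$. So $\rho(E_{ii}-1)$ is nilpotent. It commutes with its transpose because $R$ is commutative, and hence it is zero. It follows in addition that
\begin{equation}\label{e:orth}
\Ext^1(M_{i,a},M_{i,b})=0\quad\text{for all }i,a,b.
\end{equation}

(b) Let $i\ne j$, and suppose that some $a\in\Lambda$ has a positive coefficient in $E_{ij}$. We show that $E_{ij}\in R_+$. This coefficient equals both $\langle M_{i,a},M_{j,1}\rangle$ and $\langle M_{i,1},M_{j,\bar a}\rangle$, so there are non-zero maps
\[
f\colon M_{i,a}\to M_{j,1},\qquad g\colon M_{i,1}\to M_{j,\bar a}.
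\]
Each is injective or surjective, and neither is an isomorphism. If $f$ were injective and $g$ surjective, we would have
\[
d(a)h(v_i)<h(v_j)\quad\text{and}\quad d(\bar a)h(v_j)<h(v_i).
\]
This is impossible, since $d\ge1$ on $\Lambda$. So $f$ is surjective or $g$ is injective.

If $f$ is surjective, then~\eqref{e:orth} gives $\Ext^1(M_{i,b},M_{j,1})=0$ for all $b$. Hence $\tr(\bar bE_{ij})\ge0$ for all $b$. If $g$ is injective, then~\eqref{e:orth} gives $\Ext^1(M_{i,1},M_{j,b})=0$ for all $b$. Hence $\tr(E_{ij}b)\ge0$ for all $b$. In both cases $E_{ij}\in R_+$.

(c) Let $i\ne j$ and $E_{ij}\ne0$. By (b), $d(\bar aE_{ij})\ne0$ for every $a$, so no row of $\rho(E_{ij})$ vanishes. Thus every term $M_{i,a}$ precedes some term $M_{j,b}$. An oriented cycle would give an infinite increasing chain in a finite sequence.
\end{proof}

\begin{prop}\label{p:seed}
Suppose that a seed of $\rho(\beta)$ has, after relabelling, a $C$-matrix of the form $\rho(C)$. Then its exchange matrix is $\rho(\beta')$ with $\beta'=C^*\beta C$, the seed $\binom{\beta'}{C}$ is pure, and the columns of $C$ satisfy
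\begin{equation}\label{e:gram}
(c_j,c_j)=2,\qquad(c_i,c_j)=\pm\beta'_{ij}\quad(i\ne j).
\end{equation}
\end{prop}
\begin{proof}
The first claim follows from Proposition~\ref{p:integer}. The columns of $\rho(C)$ are the vectors $ac_j$. In particular $c_j$ is sign-coherent, so $c_j=\pm v_j$ with $v_j\in R_+^n$. By Proposition~\ref{p:ST}, Lemma~\ref{l:key} applies to the $v_j$. Thus $E(c_j,c_j)=1$, and for $i\ne j$ one of $E(c_i,c_j)$ and $E(c_j,c_i)$ is zero while the other is pure. Now use~\eqref{e:omega}.
\end{proof}

\subsection{Purity of all seeds}

\begin{thm}\label{t:pure}
Let $\beta$ be an acyclic exchange matrix over a fusion ring, or the lift to $R_B$ of an acyclic matrix $B$ satisfying {\rm(DB2)}.
\begin{enumerate}[label=(\alph*)]
\item Every iterated mutation $\binom{\beta_t}{C_t}$ of $\binom{\beta}{I}$ is pure, and the columns of $C_t$ are $R$-roots.
\item For any vertex $t_1$, every iterated mutation $\binom{\beta'}{C}$ of $\binom{\beta_{t_1}}{I}$ is pure, and so are the columns of $C^{-1}$.
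\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $R$ is a fusion ring. If a pure seed is mapped by $\rho$ to a seed of $\rho(\beta)$, then so is each of its mutations, by Lemma~\ref{l:fold}. Such a mutation is pure by Proposition~\ref{p:seed}. By induction, every seed in (a) is pure and satisfies~\eqref{e:gram}.

In (b), the exchange matrices are among the $\beta_t$, so their entries are pure. We argue by the same induction. The columns of $C$ and $C^{-1}$ are columns of $\rho(C)$ and $\rho(C)^{-1}$, so they are pure by Proposition~\ref{p:integer} applied to $\rho(\beta_{t_1})$.

Now let $R=R_B$. Consider a finite sequence of mutations, and suppose inductively that all seeds before the last are pure. Only finitely many elements of $R_B$ occur in these seeds, in the inverses of their $C$-matrices, and in the identities~\eqref{e:gram}. Choose $N$ so that~\eqref{e:approx} holds for all of them. Then $\pi_N$ takes the sequence to the corresponding sequence of mutations over the fusion ring $R_N$. By~\eqref{e:approx}, the purity statements and~\eqref{e:gram} lift from $R_N$ to $R_B$.

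It remains to show that the columns in (a) are $R$-roots. Suppose that this holds for a seed with exchange matrix $\beta'$, and mutate at $k$. Then $c'_k=s_{c_k}c_k$. For $j\ne k$ we have $c'_j=c_j+rc_k$, where $r=[\varepsilon\beta'_{kj}]_+$. Assume that $r\ne0$. By~\eqref{e:gram}, $(c_k,c_j)=\eta r$ with $\eta=\pm1$, and
\[
2=(c'_j,c'_j)=2+2(1+\eta)r\bar r.
\]
Since $\tr(r\bar r)>0$, we get $\eta=-1$. So $c'_j=s_{c_k}c_j$, which is an $R$-root.
\end{proof}

\section{$c$-vectors and $g$-vectors}\label{s:cg}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:rank2} and~\ref{l:nec} show that each of (b) and (c) implies (a). Clearly (d) implies (c).

Assume (a), and let $\beta$ and $\sigma$ be as in Section~\ref{s:lift}. By Theorem~\ref{t:pure} and Lemma~\ref{l:fold}, the image of $\beta$ under the regular representation is a weighted unfolding of $B$. This is (b).

By the same results, $B_t=\sigma(\beta_t)$, which is sign-skew-symmetric. The $c$-vectors of $B_t$ are images of pure vectors under $\sigma$, so they are sign-coherent. Hence $B_t$ satisfies (DB2) by Lemma~\ref{l:rank2}. This is (d). Finally, the $c$-vectors of $B$ are images of $R$-roots, so they are roots.
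\end{proof}

\begin{rem}
The ring $R_B$ and the matrix $\beta$ depend only on the quiver of $B$ and on the labels $m_e$. The same is therefore true of the signs of all entries of all the matrices $B_t$ and $C_t$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Necessity is Lemma~\ref{l:nec}. Conversely, suppose that the condition holds. Passing to a component of a bipartite double cover, we see that each $\lambda_e$ is the largest eigenvalue of a finite connected bipartite graph, possibly with multiple edges. If $\lambda_e<2$, this graph is Dynkin. So $B$ satisfies (DB2).

If $\lambda_e<2$, let $A_e$ be the matrix of $x$ in the regular representation of $V_{m_e}$. Otherwise let $A_e$ be the adjacency matrix of the graph above. In the latter case the graph is not Dynkin, so
\[
\sum_{k\ge0}U_k(A_e)y^k=(1-A_ey+y^2)^{-1}
\]
is the Hilbert series of its preprojective algebra~\cite{EE}. Thus in both cases $x\mapsto A_e$ sends the basis of $V_{m_e}$ to non-negative symmetric matrices.

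Take the tensor product of these representations, and let each $q_e$ act trivially. Note that $\sigma(q_e)=1$. With the tensor product of the Perron--Frobenius eigenvectors, this is a finite weighted representation of $R_B$. Now apply Theorem~\ref{t:pure} and Lemma~\ref{l:fold}.
\end{proof}

The next statement verifies the standing assumption under which $g$-fans of real quivers are studied in~\cite{AC1,AY}.

\begin{prop}\label{p:g}
Let $B'$ be mutation-equivalent to an acyclic skew-symmetric matrix $B$ satisfying {\rm(DB2)}. Then the $c$-vectors and the $g$-vectors of $B'$ are sign-coherent, and every $c$-vector of $B'$ on a coordinate axis equals $\pm e_i$ for some $i$.
\end{prop}
\begin{proof}
Every $C$-matrix of $B'$ has the form $\sigma(C)$ with $C$ as in Theorem~\ref{t:pure}(b). This gives sign-coherence.

If $\sigma(c_j)$ lies on the $i$-th axis, then $c_j=re_i$ with $r$ pure. Then $rr'=1$, where $r'$ is the $(j,i)$ entry of $C^{-1}$ and is also pure. As $B$ is skew-symmetric, $\sigma\ge1$ on $\Lambda$. Hence $|\sigma(r)|\ge1$ and $|\sigma(r')|\ge1$, so $\sigma(r)=\pm1$.
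\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:AY}]
If the mutation class has an acyclic member, apply Proposition~\ref{p:g}. If it has rank $3$ and no acyclic member, then each of its members has sign-coherent $c$- and $g$-vectors by the main result of~\cite{AC2}.
\end{proof}

\section{Cluster categories and mutations}\label{s:cat}

\subsection{Fusion actions}
Let $\cA$ be a Deligne product of finitely many categories $\mathrm{TLJ}_m$, and let $R$ be its Grothendieck ring. We identify $\Lambda$ with the set of simple objects of $\cA$. These are self-dual, so the involution of $R$ is trivial.

\begin{defn}
An \emph{$\cA$-category of rank $n$} is the module category $\cH=\modd\CC\Gamma$ of a finite acyclic quiver, with a right action of $\cA$ by exact linear functors, whose simple objects can be listed without repetition as $L_i\otimes a$ for $1\le i\le n$ and $a\in\Lambda$.
\end{defn}

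Each functor $-\otimes a$ is exact and adjoint to itself. It therefore preserves projectives, and
\begin{equation}\label{e:adj}
\Ext^p(M\otimes a,N)\cong\Ext^p(M,N\otimes a)\qquad(p=0,1).
\end{equation}
The Grothendieck group of $\cH$ is $R^n$, with $[M\otimes a]=a[M]$. If $P_i$ is the projective cover of $L_i$, then $P_i\otimes a$ is that of $L_i\otimes a$.

Put $\gamma_{ij}=\sum_a\dim\Ext^1(L_i,L_j\otimes a)\,a$. By~\eqref{e:adj}, the arrows of $\Gamma$ are counted by $\rho(\gamma)$. Since $\Gamma$ is acyclic, the argument for Lemma~\ref{l:key}(c) shows that the relation $\gamma_{ij}\ne0$ has no loops or cycles. Hence $\Gamma$ has exchange matrix $\rho(\beta)$, where $\beta=\gamma-\gamma^T$ is an acyclic exchange matrix over $R$, and Section~\ref{s:exc} applies.

The reflection $s_i$ is the product of the commuting simple reflections of $\Gamma$ at the vertices $(i,a)$. So $W$ lies in the Weyl group of $\Gamma$, and $R$-roots are real roots of $\Gamma$.

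\begin{exam}[\cite{Heng}]\label{x:heng}
Let $B$ be as in Theorem~\ref{t:cat}. Choose $\cA$ and, for each arrow $i\to j$, an object $X_{ij}$ with $d(X_{ij})=b_{ij}$. Consider families of objects $Z_i\in\cA$ with morphisms $X_{ij}\otimes Z_i\to Z_j$. Decomposing the $Z_i$ into simple objects identifies these families with the representations of a finite acyclic quiver $\wh Q$. Tensoring on the right makes $\modd\CC\wh Q$ an $\cA$-category of rank $n$, with $d(\beta)=B$.
\end{exam}

We recall the classical facts that we need. A rigid object of the cluster category of $\Gamma$ has the form $M\oplus P[1]$, where $\Ext^1(M,M)=0$, $P$ is projective and $\Hom(P,M)=0$. All rigid objects will be basic. Such an object is cluster-tilting if it has $n|\Lambda|$ indecomposable summands. Put $g(P[1])=[P]$, and $g(M)=[P']-[P'']$ for a projective resolution $0\to P'\to P''\to M\to0$. These classes are written in the basis of indecomposable projectives.

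\begin{enumerate}[label=(H\arabic*)]
\item Cluster-tilting objects correspond to seeds of $\rho(\beta)$, compatibly with mutation, and $\CC\Gamma[1]$ corresponds to the initial seed. The $g$-vectors of a seed are those of the summands, and its exchange matrix records the quiver of the cluster-tilted algebra~\cite{BMRRT,BMR,CK,FK}. The cones spanned by the $g$-vectors of distinct cluster-tilting objects have disjoint interiors~\cite{DIJ}.
\item The completions of a rigid object to a cluster-tilting object are connected by mutations outside that object~\cite{Hub}.
\item The map $M\oplus P[1]\mapsto\Gen M$ is a bijection from cluster-tilting objects to functorially finite torsion classes. Here $\add M$ consists of the Ext-projectives of the class, and $\add P$ of the projectives with no non-zero map to it. Mutations are the covering relations, and a mutation enlarges the class exactly when its $c$-vector is positive. The completions of a rigid object $U\oplus P[1]$ correspond to the interval
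\[
\Gen U\subseteq\cT\subseteq\{N:\Ext^1(U,N)=0=\Hom(P,N)\}.
\]
Both ends are functorially finite torsion classes, and they coincide only if $U\oplus P[1]$ is cluster-tilting~\cite{AIR,BY}.
\item Let $U$ be a rigid module with $p$ indecomposable summands. The category $\cW=\{N:\Hom(U,N)=0=\Ext^1(U,N)\}$ is equivalent to the module category of an acyclic quiver with $n|\Lambda|-p$ vertices~\cite{GL}. The map $\cT\mapsto\cT\cap\cW$ is an order isomorphism from the interval of $U$ in (H3) to the functorially finite torsion classes of $\cW$. Its inverse sends $\mathcal G$ to the class of extensions of objects of $\mathcal G$ by objects of $\Gen U$~\cite{Jas}.
\end{enumerate}

A subcategory of $\cH$ is \emph{stable} if it is closed under all the functors $-\otimes a$. The object $M\oplus P[1]$ is \emph{stable} if $\add M$ and $\add P$ are. By~\eqref{e:adj} and (H3), a cluster-tilting object is stable if and only if its torsion class is.

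\subsection{Orbits and complements}
An \emph{orbit} is a rigid object $\wh X=\bigoplus_{a\in\Lambda}X\otimes a$ in which the $X\otimes a$ are pairwise non-isomorphic and indecomposable. We call $X$ a \emph{generator}. For example, each $P_i[1]$ generates an orbit. Two generators $X$ and $X'$ of an orbit of modules satisfy $X'\cong X\otimes a$ and $X\cong X'\otimes b$ with $d(a)d(b)=1$. So $d([X])=d([X'])$.

\begin{lem}\label{l:free}
Every stable rigid module is a direct sum of orbits, each of which has a generator whose class is an $R$-root.
\end{lem}
\begin{proof}
The classes of the indecomposable summands form a linearly independent set $\cO$ of positive real roots of $\Gamma$. Recall the element $z=\sum d(a)a$, and put $D=d(z)$. By stability, for $x\in\cO$ we have
\[
zx=\sum_{y\in\cO}N_{xy}y,\qquad N_{xy}\ge0,\quad N_{xx}>0.
\]
Since $z^2=Dz$ and $h(zx)=Dh(x)$, the matrix with entries $N_{xy}h(y)/(Dh(x))$ is stochastic and idempotent. Its diagonal is positive, so it has no transient states. Hence $\cO$ splits into classes such that $N_{xy}>0$ exactly when $x$ and $y$ are in the same class.

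Let $\cO'$ be one class, and let $x=[X]\in\cO'$. By rigidity, $E(x,x)=\sum_a\dim\Hom(X,X\otimes a)\,a$, so $d((x,x))>0$. Hence $d((e_i,x))>0$ for some $i$, and then $h(s_ix)<h(x)$. If $\cO'$ contains no simple root of $\Gamma$, then $s_i\cO'$ again consists of positive roots. It has the same coefficients $N_{xy}$, and $(s_ix,s_ix)=(x,x)$, so we can repeat the step.

Only finitely many non-negative integer vectors have height below a given bound, so the process stops. We obtain $w\in W$ such that $w\cO'$ consists of positive roots and contains some $ae_i$. Now $z\cdot ae_i=d(a)\sum_bd(b)\,be_i$ is a combination of all elements of $w\cO'$ with positive coefficients. These elements are therefore roots supported on the vertices $(i,b)$, between which there are no arrows. It follows that $w\cO'=\{be_i:b\in\Lambda\}$.

Let $X_0$ be the summand of class $w^{-1}e_i$. By stability and linear independence, $X_0\otimes b$ is the indecomposable summand of class $bw^{-1}e_i$. So $X_0$ generates an orbit whose set of classes is $\cO'$.
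\end{proof}

Let $T=\wh T_1\oplus\dots\oplus\wh T_n$ be a stable cluster-tilting object, and let $G$ be the matrix over $R$ with columns $g_j=g(T_j)$. Since $g(T_j\otimes a)=ag_j$, the seed of $T$ has $G$-matrix $\rho(G)$ and $C$-matrix $\rho((G^T)^{-1})$. By Proposition~\ref{p:seed}, its exchange matrix is $\rho(\beta_T)$ for an exchange matrix $\beta_T$ over $R$. We call $d(\beta_T)$ the \emph{folded quiver} of $T$.

\begin{thm}\label{t:complements}
Let $\cH$ be an $\cA$-category of rank $n$.
\begin{enumerate}[label=(\alph*)]
\item Every stable rigid object is a sum of orbits and has a stable completion. A stable cluster-tilting object has $n$ orbits.
\item A stable rigid object $U$ with $n-1$ orbits has exactly two stable completions. They differ by a composite mutation, and their folded quivers differ by a mutation.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The first claim is Lemma~\ref{l:free}. Both ends of the interval in (H3) are stable, by exactness and~\eqref{e:adj}, so they give stable completions. The number of orbits follows by counting summands.

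(b) The two ends of the interval are distinct, so there are at least two stable completions. Let $T=U\oplus\wh T_k$ be one. Since $(\beta_T)_{kk}=0$, the mutations at the summands of $\wh T_k$ commute. They produce a family of completions of $U$, indexed by the subsets of $\Lambda$, which is closed under mutation outside $U$. By (H2), it contains all completions.

Any other stable completion shares no summand of $\wh T_k$ with $T$, since it would otherwise contain the whole orbit. It is therefore the composite mutation of $T$ at $k$. The last claim follows from Lemma~\ref{l:fold}.
\end{proof}

\subsection{Connectedness}
Call two stable cluster-tilting objects \emph{adjacent} if they have exactly $n-1$ orbits in common. The next proof follows the strategy used by Hubery~\cite{Hub} for hereditary algebras.

\begin{thm}\label{t:connected}
The graph of stable cluster-tilting objects of an $\cA$-category is connected.
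\end{thm}
\begin{proof}
We use induction on the rank $n$. The case $n=1$ is Theorem~\ref{t:complements}(b), so let $n\ge2$.

\emph{Step 1: the stable completions of an orbit $\wh X$ form a connected graph.}
If $\wh X$ is a module, let $\cW$ be as in (H4) for $U=\wh X$. If $\wh X=P[1]$, let $\cW=\{N:\Hom(P,N)=0\}$; the completions of $\wh X$ then correspond directly to the functorially finite torsion classes of $\cW$.

In both cases $\cW$ is stable by~\eqref{e:adj}. Its projective generator is a stable rigid module, so by Lemma~\ref{l:free} it is a sum of $n-1$ orbits $\wh Y_i$. If $L'_i$ is the top of $Y_i$ in $\cW$, then $\dim\Hom(Y_j\otimes b,L'_i\otimes a)=\delta_{ij}\delta_{ab}$. So the $L'_i\otimes a$ are the simple objects of $\cW$, and $\cW$ is an $\cA$-category of rank $n-1$.

The correspondence between completions of $\wh X$ and torsion classes of $\cW$ preserves stability in both directions. It also preserves covering relations, and hence mutations. Adjacent stable objects for $\cW$ are joined by $|\Lambda|$ mutations. The corresponding stable completions of $\wh X$ thus differ in at most $|\Lambda|$ summands, so they are adjacent. Step 1 now follows by induction.

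\emph{Step 2: every orbit occurs in the component of $\CC\Gamma[1]$.}
Let $\cK$ be the set of orbits which occur in this component. By Step 1, a stable cluster-tilting object with one orbit in $\cK$ lies in the component. So Step 2 will prove the theorem.

Suppose that some orbit $\wh X$ is not in $\cK$. It is a module. Choose it with $h([X])$ minimal, and choose $X$ so that $[X]$ is an $R$-root. No orbit of a stable completion of $\wh X$ lies in $\cK$. In particular, all these completions are modules.

Let $T$ be the completion with the largest torsion class. It is stable; say $T_k=X$. By (H3), the $c$-vectors $c_j$ with $j\ne k$ are all negative. By Proposition~\ref{p:ST}, $E(c_i,c_j)\in-R_+$ for distinct $i,j\ne k$. By~\eqref{e:omega}, an arrow $i\to j$ of $\beta_T$ between such vertices forces $E(c_i,c_j)\ne0$. By Lemma~\ref{l:key}(c), the subquiver of $\beta_T$ on the vertices other than $k$ is acyclic.

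Let $i$ be a source of this subquiver. Dualising~\eqref{e:cmut}, mutation at $i$ replaces $g_i$ by
\[
g'_i=-g_i+\sum_j[(\beta_T)_{ji}]_+\,g_j=-g_i+rg_k,\qquad r\in R_+.
\]
On modules, $g$ is given by an $R$-linear isomorphism of Grothendieck groups. So the old and new orbits at $i$ have generators $Y$ and $Y'$ with $[Y]+[Y']=r[X]$.

Let $\xi,\eta,\eta'\in\RR^n$ be the images of $[X],[Y],[Y']$ under $d$, and let $\lambda=d(r)$. We keep the notation $h$ and $(\ ,\ )$ for the induced height and form on $\RR^n$. By Lemma~\ref{l:free}, these three vectors are roots of $d(\beta)$. They satisfy $\eta+\eta'=\lambda\xi$. The minimality of $X$ gives $h(\eta)\ge h(\xi)$ and $h(\eta')\ge h(\xi)$, so $\lambda\ge2$. Expanding $(\eta',\eta')=2$ gives $(\xi,\eta)=\lambda$. Moreover, $\xi$ and $\eta$ are linearly independent, because $z[X]$ and $z[Y]$ are.

Define $x_p$ for $p\in\Z$ by $x_0=\eta$, $x_1=\xi$ and $x_{p+1}+x_{p-1}=\lambda x_p$. Then $x_{p\pm1}=-s_{x_p}x_{p\mp1}$, so every $x_p$ is a root. Since $\lambda\ge2$ and $h(x_0),h(x_2)\ge h(x_1)>0$, the recurrence shows that every $x_p$ has positive height. For $p\geq1$, the roots $x_p=U_{p-1}(\lambda)\xi-U_{p-2}(\lambda)\eta$ are distinct, and $s_\xi x_p=-x_{2-p}$.

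Lift these roots to $R$-roots. We obtain infinitely many positive real roots of $\Gamma$ which $s_{[X]}$ makes negative. This is impossible for an element of the Weyl group of $\Gamma$.
\end{proof}

\begin{cor}\label{c:cat}
In Example~\ref{x:heng}, the stable cluster-tilting objects are exactly the objects $T_t$ obtained from $\CC\wh Q[1]$ by composite mutations. The folded quiver of $T_t$ is $B_t$, and $d$ maps the $g$-vectors of the generators of its orbits to the columns of $G_t$. This gives a bijection between stable cluster-tilting objects and clusters of $g$-vectors of $B$.
\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{t:complements} and~\ref{t:connected}, and the second from Lemma~\ref{l:fold} and (H1). For the bijection, note that the vector
\[
\sum_jzg_j=\sum_{j,a}d(a)\,g(T_j\otimes a)
\]
lies in the interior of the cone of $T$. It depends only on the vectors $d(g_j)$, so these determine $T$ by (H1).
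\end{proof}

This completes the proof of Theorem~\ref{t:cat}.

\end{document}
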